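\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,framed,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{claim}{Claim}
\newtheorem{fact}{Fact}
\newtheorem{question}{Question}
\newtheorem{conjecture}{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\eps}{\epsilon}
\newcommand{\bits}{\{0,1\}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\BN}{\mathcal{BN}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\newcommand{\Dec}{\mathrm{Dec}}
\newcommand{\Ev}{\mathrm{Ev}}
\newcommand{\tol}{\mathrm{tol}}
\newcommand{\pad}{\mathrm{pad}}
\newcommand{\Pack}{\mathrm{Pack}}
\newcommand{\sk}{\mathsf{sk}}
\newcommand{\vk}{\mathsf{vk}}
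\newcommand{\Obf}{\mathcal{O}}

\title{The Computational Price of Testing Bayesian Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Whether two unknown Bayesian networks of constant in-degree on $n$ binary
variables are equal or far apart can be decided from $\tilde O(n)$ samples in
exponential time, and from $\tilde O(n^2)$ samples in polynomial time.
Canonne, Diakonikolas, Kane and Stewart asked for testers that are both
sample-optimal and computationally efficient. We prove conditional lower
bounds showing that no such tester exists, and that $2$ is the right exponent
for efficient testers as the in-degree grows. Assume learning with errors and
indistinguishability obfuscation. Then for every $\gamma>0$ there is a constant
in-degree at which no polynomial-time statistical query tester succeeds with
the accuracy of $n^{2-\gamma}$ samples. Under one further conjecture, a Boolean
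analogue of the hardness of negatively spiked sparse PCA, the same bound holds
for \emph{all} polynomial-time testers. The main tool is that a Bayesian
network with every variable observed can evaluate an arbitrary circuit while
revealing only its inputs and outputs.
\end{abstract}

\section{Introduction}

\subsection{Background}

A closeness tester receives samples from two unknown distributions and must
decide whether they are equal or far apart. On $\bits^n$ this takes
exponentially many samples, unless the distributions have some structure.
Canonne, Diakonikolas, Kane and Stewart~\cite{CDKS} and Daskalakis and
Pan~\cite{DP} began the study of the problem for Bayesian networks of bounded
in-degree. When the two networks share a graph, $\tilde O(n)$ samples and
polynomial time suffice~\cite{DP}.

When the graphs are unknown and may differ, there are two known approaches. The
first is to learn both networks. This uses $\tilde O(n)$ samples, which is
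optimal up to logarithmic factors~\cite{CDKS}, but it searches through
exponentially many graphs. The second is to compare the marginals on all small
sets of variables. This runs in polynomial time, but it uses $\tilde O(n^2)$
samples~\cite{CPSY}.

\subsection{This Work: Samples versus Time for Unknown Structure}

Question~1 of~\cite{CDKS} asks for testers of graphical models that are
optimal in samples and efficient in time. For Bayesian networks of unknown
structure it takes the following form.

\begin{question}\label{q:main}
For every constant in-degree, can closeness of two Bayesian networks with
unknown graphs be tested in polynomial time from $\tilde O(n)$ samples?
\end{question}

We show that, under computational assumptions, the answer is no. In fact no
exponent below $2$ works for all constant in-degrees.

Two features of the problem stand in the way of such a result. First, the usual
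way to make a statistical task hard is to hide a cryptographic key in latent
variables. Here there are none, so a circuit embedded in the network exposes
all of its wires in every sample. Second, the problem becomes easy at about
$n^2$ samples, so the hard instances must be breakable in polynomial time with
that many samples and not with fewer. Our construction keeps its secrets in the
one thing that a sample does not display, namely the order in which its
variables were generated.

\subsection{Related Work}

\paragraph{Computer Science}
For unknown structure, \cite{CDKS} give efficient closeness testers when the
two networks share a topological order. Canonne and Yang~\cite{CY} treat
identity testing with no such condition by comparing local entropies. Canonne,
Pote, Scarlett and Yang~\cite{CPSY} extend this approach to closeness, and
theirs is the bound that we match. The previous lower bounds are
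information-theoretic and linear in $n$~\cite{CDKS,BCY}. NP-hardness results
for structure learning~\cite{CHM} concern algorithms that must output a graph,
so they do not apply to testers. Identity testing of undirected models can be
hard~\cite{BBCSV}, but there the reference model is itself hard to sample from,
which never happens for a Bayesian network.

\paragraph{Statistics}
Gaps between $k$ and $k^2$ samples are familiar in $k$-sparse
estimation~\cite{BR,BB}. The closest to ours are due to Buhai, Ding and
Tiegel~\cite{BDT} and to Kelner, Koehler, Meka and Rohatgi~\cite{KKMR}. They
derive such a gap for sparse linear regression from the conjectured hardness of
sparse PCA with a near-critical negative spike, in which a hidden sum of $k$
coordinates is almost constant. Our planted problem is modeled on theirs. We
analyze it with the standard statistical query~\cite{Kea,FGRVX} and
low-degree~\cite{Hop} methods.

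\paragraph{Cryptography}
We borrow several ideas. Our signatures apply the Fiat--Shamir
transform~\cite{FS} to an OR-composition~\cite{CDS} of lattice identification
schemes~\cite{Lyu}. They use the homomorphic encodings of~\cite{GSW,GVW} and the
hash function of Peikert and Shiehian~\cite{PS}. Guarding an obfuscated program
by a constrainable signature follows Boneh and Zhandry~\cite{BZ}, and hiding a
program's output in a random-looking input follows~\cite{DIJOPP,SW}. The decoy
parents of Section~\ref{sec:main} form a conditional disclosure of
secrets~\cite{GIKM}. What we add is a way to run such schemes with every wire
visible, and the reduction to testing.

\subsection{Basic Notation and Definitions}

A distribution $P$ on $\bits^n$ is a \emph{Bayes net} on a directed acyclic
graph if $P(x)=\prod_i P(x_i\mid x_{\mathrm{Par}(i)})$, where $\mathrm{Par}(i)$
is the set of parents of $i$. We write $\BN_{n,d}$ for the Bayes nets on graphs
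of in-degree at most $d$. Logarithms are in base $2$.

\begin{definition}
A \emph{closeness tester} for $\BN_{n,d}$ draws samples from unknown
$P,Q\in\BN_{n,d}$. With probability at least $2/3$, it accepts if $P=Q$ and
rejects if $\|P-Q\|_1\ge\eps$.
\end{definition}

\begin{definition}
A \emph{statistical query (SQ) tester with parameter $m$} receives no samples.
It repeatedly names one of the two distributions and a circuit computing a
function $f\colon\bits^n\to[0,1]$. If $f$ has mean $p$, the tester gets back a
number within $\tol(p)=\max\{1/m,\sqrt{p(1-p)/m}\}$ of $p$. It must be correct
with probability $2/3$ however these numbers are chosen.
\end{definition}

This is the oracle $\mathrm{VSTAT}(m)$ of~\cite{FGRVX}, which models averages
over $m$ samples. The in-degree is a constant throughout, so polynomial time
includes $n^{g(d)}$ for any function $g$. Our lower bounds are for $\eps=1$,
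and hence hold for every smaller $\eps$.

\section{Our Results and Techniques}

\subsection{Main Results}

We first record the two known upper bounds.

\begin{fact}\label{fact:upper}
For constant $d$, closeness of $\BN_{n,d}$ can be tested
(i) from $\tilde O(n/\eps^2)$ samples with no time bound, by learning
\cite[Fact~1]{CDKS}, and
(ii) from $\tilde O(n^2/\eps^4)$ samples in polynomial time~\cite{CPSY}.
\end{fact}

Our first theorem uses only two established cryptographic assumptions, learning
with errors (LWE) and indistinguishability obfuscation (iO). Both are stated in
Section~\ref{sec:prelim}.

\begin{theorem}[Lower Bound for Efficient SQ Testers]\label{thm:sq}
Assume LWE and iO. For every even $d\ge4$ and every $\gamma>0$, there is no
polynomial-time SQ tester for closeness of $\BN_{n,d}$ with parameter
$m=n^{2-\frac{4}{d+2}-\gamma}$.
\end{theorem}

Polynomial-time SQ testers with $m=\tilde O(n^2)$ exist for every constant $d$
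(Appendix~\ref{app:sq}), so the exponent is tight as $d$ grows. With no time
bound, a constant $m$ suffices, since one can query every event.

To pass from SQ testers to all testers, we need a conjecture about a simple
planted problem that makes no reference to Bayes nets.

\begin{definition}[Hidden majority]\label{def:hm}
Let $k$ be a large power of two, let $\kappa$ be the least power of two with
$\kappa\ge\log^2k$, and let $\ell=\lceil C\log k\rceil+2$ for a constant
$C\ge1$. A \emph{key} is a tuple $w=(w_1,\dots,w_k)$ of nonzero vectors in
$\F_2^\ell$. For $a\in(\F_2^\ell)^k$ put $y_i=\langle a_i,w_i\rangle$. For
$h\in\bits$, the distribution $D_w^h$ picks $t$ uniformly from
$\{k/2-2\kappa+1,\dots,k/2-\kappa\}$, and then picks $a$ uniformly subject to
exactly $t$ of the bits $y_i$ being equal to $h$. We write $U$ for the uniform
distribution on $(\F_2^\ell)^k$.
\end{definition}

The majority of the $k$ hidden parities separates $D_w^0$ from $D_w^1$, but
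each parity has bias only $\Theta(\kappa/k)$. Exhaustive search tells the two
distributions apart with $\tilde O(k)$ samples, whereas examining the parities
one at a time takes about $k^2$.

\begin{conjecture}\label{conj}
For some $C\ge1$ and every $\gamma>0$, no polynomial-size circuit family has
advantage $1/4$, for all large $k$, in distinguishing the pair $(D_w^0,D_w^0)$
from the pair $(D_w^0,D_w^1)$. Here $w$ is uniform and the circuit gets
$k^{2-\gamma}$ samples from each member of the pair.
\end{conjecture}

\begin{theorem}[Lower Bound for All Efficient Testers]\label{thm:all}
Assume LWE, iO and Conjecture~\ref{conj}. For every $\gamma\in(0,1)$ there is a
constant $d=O(1/\gamma)$ such that no polynomial-time algorithm tests closeness
of $\BN_{n,d}$ from $n^{2-\gamma}$ samples.
\end{theorem}

Together with Fact~\ref{fact:upper}, this answers Question~\ref{q:main}. Over
all constant in-degrees, the sample exponent is $1$ for unbounded testers and
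$2$ for efficient ones. Both theorems come from the following reduction, which
works sample by sample and for every key.

\begin{theorem}[From Hidden Majorities to Bayes Nets]\label{thm:red}
Assume LWE and iO. Fix $C\ge 1$, an integer $s\ge1$ and $\delta>0$. There are
$n=O(k^{1+\delta}2^{\ell/s})$ and two randomized polynomial-time algorithms with
the following properties.
\begin{enumerate}
\item[(a)] Given a key $w$, the first outputs Bayes nets $P_0,P_1\in\BN_{n,2s}$
with $\|P_0-P_1\|_1\ge2-2^{3-\kappa}$. It also outputs a circuit that samples an
auxiliary distribution $P_*$ on $\bits^n$.
\item[(b)] Given only $k$, the second outputs a randomized circuit
$\Psi\colon(\F_2^\ell)^k\to\bits^n$.
\item[(c)] Polynomially many samples from $P_0,P_1,P_*$ are computationally
indistinguishable from as many samples from $\Psi(D_w^0),\Psi(D_w^1),\Psi(U)$,
even given $w$.
\end{enumerate}
\end{theorem}

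\paragraph{What Is Not Proved}
Conjecture~\ref{conj} is new, and we do not derive it from its Gaussian
counterpart in~\cite{BDT,KKMR}. We prove its SQ and low-degree analogues, and
Remark~\ref{rem:general} describes a weaker hypothesis that can replace it. Our
networks have deterministic nodes, so they are not balanced in the sense
of~\cite{CDKS}. Both networks must stay unknown to the tester, so the
corresponding question for identity testing remains open.

\subsection{Organization}

Section~\ref{sec:prelim} collects the assumptions and tools.
Section~\ref{sec:hm} proves unconditional lower bounds for hidden majorities,
and Section~\ref{sec:overview} explains informally how they transfer to Bayes
nets. Section~\ref{sec:private} shows how a fully observed network can compute
privately. Section~\ref{sec:main} proves the three theorems.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Cryptographic Assumptions}
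The security parameter $\lambda$ will be a small constant power of $k$. Two
distributions are \emph{close} if their total variation distance is negligible
in $\lambda$. They are \emph{indistinguishable} if every polynomial-size circuit
has negligible advantage in telling them apart. Note that $2^{-\kappa}$ is
negligible.

A \emph{keyed} matrix $A\in\Z_q^{L\times M}$ is generated as follows. Its first
$L-1$ rows are uniform. Its last row is a uniformly random linear combination
of them, plus independent discrete Gaussian noise of width $2\sqrt L$ truncated
to $[-L,L]$. The coefficients give a vector $\sk\in\Z_q^L$, with last entry $1$,
such that $\|\sk^{T}A\|_\infty\le L$. By \emph{LWE}~\cite{Reg} we mean the
version with subexponential modulus: there is $\alpha>0$ such that keyed
matrices are indistinguishable from uniform ones whenever $q\le2^{L^\alpha}$ and
$M=\poly(L)$. This implies a pseudorandom function (PRF) $F_K$, which we take to
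have one output bit.

By \emph{iO}~\cite{BGI,JLS} we mean a randomized polynomial-time compiler $\Obf$
that preserves the function computed by a circuit, and such that $\Obf(\Pi)$ and
$\Obf(\Pi')$ are indistinguishable whenever $\Pi$ and $\Pi'$ have the same size
and compute the same function. We pad its output to a size that depends only on
$\lambda$ and $|\Pi|$.

\paragraph{Lattice Tools}
Given a depth $\Delta=\poly(\lambda)$, we choose \emph{parameters for depth
$\Delta$} as follows. Let $q$ be a product of the first few primes, and set
$M_0=L\lceil\log q\rceil$ and $M=3M_0$. Taking $L\ge\lambda$ to be a large enough
polynomial in $\lambda$, we can arrange that
$2^\lambda M^{\Delta+7}\le q\le2^{L^\alpha}$. Every prime dividing $q$ is
$O(\log q)$. Let $R$ be the least power of two with $R\ge2^\lambda M^{\Delta+2}$.
A \emph{uniform opening} is a uniform element of $\{0,\dots,R-1\}^M$.

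Let $g=(0,\dots,0,\lfloor q/2\rfloor)^T$. Let $G\in\Z_q^{L\times M_0}$ be the
matrix that reassembles a vector from its binary digits, and let $G^{-1}$ be the
map to those digits, so that $G\,G^{-1}(u)=u$. Define $\Dec_\sk(c)$ to be $0$ if
$\sk^Tc$ lies in $(-q/4,q/4)$ modulo $q$, and $1$ otherwise. An \emph{encoding} of
a string $x$ under $A$ is a tuple $E=(AS_j+x_jG)_j$, where the $S_j$ are uniform
binary matrices.

\begin{fact}\label{fact:lattice}
With these parameters, the following hold.
\begin{enumerate}
\item[(a)] If $A$ and $\sigma\in\bits^M$ are uniform, then $(A,A\sigma)$ is close
to uniform.
\item[(b)] If $A$ is keyed, $\mu\in\bits$ and $\|z\|_\infty\le3R$, then
$\Dec_\sk(Az+\mu g)=\mu$.
\item[(c)] If $r$ is a uniform opening and $\|\sigma\|_\infty\le M^{\Delta+1}$,
then $r+\sigma$ is close to $r$.
\item[(d)] \emph{(\cite{GSW,GVW})} There is a deterministic polynomial-time
algorithm $\Ev$ such that, for an encoding $E$ of $x$, a NAND circuit $f$ of
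depth at most $\Delta$ and $u\in\Z_q^L$,
\[
\Ev(E,f,u)=A\sigma+f(x)\,u,\qquad\|\sigma\|_\infty\le M^{\Delta+1}.
\]
The vector $\sigma$ is efficiently computable from $A,x,(S_j),f,u$.
\end{enumerate}
\end{fact}

Part (a) is the leftover hash lemma. It applies to composite $q$ because two
distinct binary vectors differ by a unit in some coordinate. Parts (b) and (c)
follow from $3LMR<q/4-1$ and $M^{\Delta+2}/R\le2^{-\lambda}$. For (d), one
evaluates a NAND gate on $E_1,E_2$ as $G-E_1G^{-1}(E_2)$, and multiplies the
final matrix by $G^{-1}(u)$.

\paragraph{Boards and Schedules}
We need to describe several Bayes nets on the same set of variables.

\begin{definition}
A \emph{board} is a set of Boolean variables, divided into \emph{registers} and
\emph{gates}. Each gate is a specified function of at most two other variables,
and there is no cycle among the gates. A \emph{schedule} gives each register a
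conditional distribution given some other variables, in such a way that the
whole dependency graph is acyclic.
\end{definition}

A board with a schedule is a Bayes net, and a sample from it is determined by
the board and the register values. We group registers to store integers and
vectors. Usually a schedule makes a register either a fair coin or a copy of
the output of a circuit on the board. A board may offer several circuits for the
same register. All of them are evaluated in every sample, and only the schedule
records which one was copied. A schedule for part of a board treats the
remaining registers as inputs.

\section{Testing Closeness of Hidden Majorities}\label{sec:hm}

Before turning to Bayes nets we study Definition~\ref{def:hm} on its own.
Nothing in this section uses a computational assumption. Let $\phi_w$ be the
density of $D_w^h$ with respect to $U$, and let
$\chi(w,w')=\E_U[(\phi_w-1)(\phi_{w'}-1)]$.

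\begin{lemma}\label{lem:corr}
There is a constant $C_0$ such that the following holds for large $k$. The
quantity $\chi(w,w')$ does not depend on $h$ and lies in $[0,k]$. For every $w$
and every integer $j$ with $\kappa\le j\le k^{1/4}$,
\[
\Pr_{w'}\big[\chi(w,w')>C_0\,j^4/k^2\big]\le2^{-j}.
\]
\end{lemma}

\begin{proof}
We have $\phi_w(a)=\phi(y)$, where $\phi$ is the density of $y$ with respect to
the uniform distribution on $\bits^k$. Since $|t-k/2|\le2\kappa=o(\sqrt k)$, we
have $\phi\le\max_t2^k/\binom kt\le k$.

Let $J=\{i:w_i=w_i'\}$, and let $y'$ be the parities for $w'$. Distinct nonzero
vectors over $\F_2$ are linearly independent. So under $U$ we have $y_J=y'_J$,
and apart from this all the bits are uniform and independent. Hence
$\chi(w,w')=\E[(\phi_J-1)^2]$, where $\phi_J$ is the density of $y_J$. This lies
in $[0,k]$ and is unchanged when $y$ is complemented.

Suppose that $|J|<j$. Fix $t$ and reveal $y_J$ one bit at a time. Each
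conditional probability is $\frac12(1\pm O(j/k))$, so $\phi_J=1\pm O(j^2/k)$ and
$\chi=O(j^4/k^2)$. Finally,
$\Pr[|J|\ge j]\le\binom kj(2^\ell-1)^{-j}\le2^{-j}$.
\end{proof}

\begin{corollary}\label{cor:sq}
Let $\Lambda=C_0\kappa^4/k^2$, and let $f$ take values in $[0,1]$ and have mean
$p$ under $U$. For all but a negligible fraction of the keys,
$|\E_{D_w^h}f-p|\le\sqrt{2\Lambda\,p(1-p)}$.
\end{corollary}

\begin{proof}
Let $W$ be the set of keys with $\E_{D_w^h}f-p>\sqrt{2\Lambda p(1-p)}$, and
suppose it is nonempty. The variance of $f$ under $U$ is at most $p(1-p)$. By
Cauchy--Schwarz, and then Lemma~\ref{lem:corr} with $j=\kappa$,
\[
2\Lambda\le\big\|\E_{w\in W}(\phi_w-1)\big\|_2^2
=\E_{w,w'\in W}\,\chi(w,w')\le\Lambda+\frac{k2^{-\kappa}}{\Pr[W]}.
\]
So $\Pr[W]\le k2^{-\kappa}/\Lambda$. Negative deviations are handled in the same
way.
\end{proof}

The next corollary is not used later. It is further evidence for
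Conjecture~\ref{conj}, since it says that both hypotheses look uniform to
polynomials of degree $k^{\Omega(1)}$.

\begin{corollary}
Let $\gamma\in(0,1)$, $m=k^{2-\gamma}$, $j=\lfloor k^{\gamma/8}\rfloor$ and
$T=\lfloor j/\log^2k\rfloor$. Consider a statistic of the $2m$ samples that is a
sum of functions of at most $T$ samples each. If it has mean $0$ and variance
$1$ on uniform samples, then it has mean $o(1)$ under both hypotheses of
Conjecture~\ref{conj}.
\end{corollary}

\begin{proof}
Under either hypothesis, expand the likelihood ratio in products of the
functions $\phi_w-1$. Its projection onto such sums has squared norm
\[
\sum_{i\le T}\binom{2m}{i}\E_{w,w'}\,\chi(w,w')^i
\le(1+C_0j^4/k^2)^{2m}+2^{-j}(1+2mk)^T=1+o(1).
\]
The constant function accounts for the $1$, and Cauchy--Schwarz gives the claim.
\end{proof}

Neither corollary covers Gaussian elimination. We let $t$ range over $\kappa$
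consecutive values to block that attack: the parity of $\sum_iy_i$ is then
uniform, so a sample does not yield a linear equation in $w$.

\section{From Hidden Majorities to Bayes Nets: an Overview}\label{sec:overview}

Suppose for the moment that a Bayes net could compute privately, using coins
derived from a visible nonce. We cannot just let $P_h$ sample from $D_w^h$,
because the two networks would then contain different circuits, which a tester
would see. They must run the same circuits in different orders. So the board
has two sides. In $P_h$, side $h$ \emph{leads}: it draws a random seed and
produces $a\sim D_w^h$. It then hands the other side a special seed, which
makes that side \emph{follow} and recompute what the leader did.

\paragraph{Why a Majority}
The follower must recover all the true randomness of the leader, so it needs
more input bits than the leader used. We arrange that side $h$ reads one bit
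$\tau_i$ for each index with $y_i=h$. Under $D_w^h$ these indices are the
minority. The bits that the follower reads therefore have room to store the
leader's bits and its seed.

\paragraph{Hiding the Parents}
In $P_h$ a single node tosses the coin $\tau_i$, exactly when $y_i=h$, and the
parents of that node spell out $w_i$. To hide them we supply equally plausible
parents for every other value of $w_i$. Cutting $w_i$ into $s$ chunks makes this
cost about $s2^{\ell/s}$ variables, which is why the exponent improves with the
in-degree. The decoys are generated after the node. The private computation,
however, must read the true parents before the decoys exist, while appearing to
treat all candidates alike.

\paragraph{Hiding the Order}
This is done with a commitment that can be produced either before or after the
committed bit. The early order needs a secret vector $\sigma$. We put on the
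board the intermediate values for \emph{all} choices of $\sigma$, so that
$\sigma$ affects only the schedule. The same gadget lets the network sign
messages with every wire visible. Private computation follows: an obfuscated
program evaluates one gate on masked bits, and only when the request is signed.

\section{Private Computation in Fully Observed Bayes Nets}\label{sec:private}

We build commitments in Section~\ref{ssec:com}, signatures in
Section~\ref{ssec:sig}, and private circuits in Section~\ref{ssec:priv}. All the
schedules in this section give in-degree at most $2$.

\subsection{Committing Before the Bit Is Known}\label{ssec:com}

\begin{lemma}\label{lem:com}
From $A\in\Z_q^{L\times M}$ and $b\in\Z_q^L$ one can efficiently build a board of
size $\poly(\lambda)$ whose registers include a bit $v$, an integer vector
$z\in[-2R,2R]^M$ and a vector $c\in\Z_q^L$. Each pair $(v,z)$ extends
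efficiently to a \emph{canonical} assignment of the registers, in which
$c=Az+vb$. The registers other than $v$ have the following schedules, and both
always produce a canonical assignment.
\begin{description}
\item[Direct.] The vector $z$ is a uniform opening.
\item[Early.] This requires $\sigma\in\bits^M$ with $b=A\sigma$. For a uniform
opening $r$ we have $c=Ar$ and $z=r-v\sigma$, and $c$ is not a descendant of $v$.
\end{description}
\end{lemma}

\begin{proof}
For $j\in[M]$ and $\beta\in\bits$, create a register $Z_{j,\beta}$ with canonical
value $z_j+\beta v$. Thus $Z_{j,0}$ is $z_j$. For each prime $p\mid q$, row
$i\in[L]$, index $0\le j\le M$ and offset $o\in\Z_p$, create a register
$T^{p,i}_{j,o}$ with canonical value $ov+\sum_{j'\le j}A_{ij'}z_{j'}\bmod p$.
Canonical assignments satisfy
\[
Z_{j,1}=Z_{j,0}+v,\qquad Z_{j,0}=Z_{j,1}-v,\qquad T^{p,i}_{0,o}=ov,\qquad
T^{p,i}_{j,\,o+\beta A_{ij}}=T^{p,i}_{j-1,o}+A_{ij}Z_{j,\beta}.
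\]
The board contains a circuit for the right-hand side of every one of these
identities. It also contains a circuit that computes $c_i$ from the residues
$T^{p,i}_{M,b_i}$ by Chinese remaindering, and both schedules use it. The primes
are $O(\log q)$, so the size is $\poly(\lambda)$.

The direct schedule draws the $Z_{j,0}$ and uses the first, third and fourth
identities, the last with $\beta=0$.

The early schedule draws $Z_{j,\sigma_j}=r_j$ and sets $T^{p,i}_{0,0}=0$. Let
$o_j=\sum_{j'\le j}A_{ij'}\sigma_{j'}\bmod p$. The schedule obtains
$T^{p,i}_{j,o_j}$ from $T^{p,i}_{j-1,o_{j-1}}$ by the fourth identity with
$\beta=\sigma_j$. Since $o_M\equiv b_i\pmod p$, this produces $c=Ar$ without
reading $v$. The other registers are filled in after $v$. Each
$Z_{j,1-\sigma_j}$ comes from the first or second identity, and the remaining
$T^{p,i}_{j,o}$ are computed as in the direct schedule. By induction on $j$,
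every register holds its canonical value for $z=r-v\sigma$.
\end{proof}

The board depends only on $(A,b)$, and not on $\sigma$.

\subsection{Signing with Every Wire Visible}\label{ssec:sig}

Fix a predicate $\mathcal C(\mathbf K,x)$ of a string $\mathbf K$ and a message
$x$, computed by a circuit of size $\poly(\lambda)$. Choose parameters for the
depth of $1-\mathcal C$. Then choose a second set of parameters, marked with
primes, for the depth of $\Dec_\sk(c)\oplus\Dec_\sk(\bar c)$ in the first set.
Let $N=M_0'$.

A verification key is a tuple $\vk=(A,b,E,A',E')$. In a \emph{normal} key, $A$ and
$A'$ are uniform, $b=A\sigma$ for a uniform $\sigma\in\bits^M$, and $E,E'$ encode
all-zero strings under $A,A'$. These strings have the lengths of $\mathbf K$ and
$\sk$, respectively. For a message $x$ put
\[
b_x=\Ev\big(E,\,1-\mathcal C(\cdot,x),\,g\big).
\]
For a tuple $\mathbf c=(c_l,\bar c_l)_{l\le N}$ of vectors in $\Z_q^L$, let
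$f_l$ be the circuit $\sk\mapsto\Dec_\sk(c_l)\oplus\Dec_\sk(\bar c_l)$. With
$G'_l$ the $l$-th column of $G'$, define, as in~\cite{PS},
\[
H(\mathbf c)=G'^{-1}\Big(g'+\sum_{l\le N}\Ev(E',f_l,G'_l)\Big)\in\bits^N.
\]
A \emph{signature} consists of $e,\bar e\in\bits^N$ and vectors
$z_l,\bar z_l\in[-2R,2R]^M$ for $l\le N$. It is \emph{valid} for $x$ if
\[
e\oplus\bar e=H(\mathbf c),\qquad\text{where}\quad
c_l=Az_l+e_lb,\quad\bar c_l=A\bar z_l+\bar e_lb_x .
\]
The \emph{normal signer} draws $\bar e$ uniformly, draws uniform openings
$\bar z_l$ and $r_l$, and sets $c_l=Ar_l$. It then sets
$e=H(\mathbf c)\oplus\bar e$ and $z_l=r_l-e_l\sigma$.

This signer is a schedule on a board that depends only on $\vk$. Indeed, take
$N$ copies of Lemma~\ref{lem:com} with $v=e_l$ and the early schedule, together
with a circuit for $H(\mathbf c)\oplus\bar e$. Every variable on this board is an
efficiently computable function of $\vk$, the message and the signature.

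\begin{lemma}\label{lem:sig}
Assume LWE. Fix $\mathbf K$ and polynomially many messages $x$ with
$\mathcal C(\mathbf K,x)=1$. A normal key with normal signatures on these
messages is indistinguishable from a \emph{constrained} key with valid
signatures on them. Under a constrained key, no message with
$\mathcal C(\mathbf K,x)=0$ has a valid signature.
\end{lemma}

\begin{proof}
We change the key and the signer in six steps. The last step defines the
constrained key.
\begin{enumerate}
\item Let $E$ encode $\mathbf K$. The result is close to the original, by
Fact~\ref{fact:lattice}(a). By Fact~\ref{fact:lattice}(d), each signed message now
has $b_x=A\sigma_x$ for a known short vector $\sigma_x$.
\item Sign by drawing $e,z_l,\bar r_l$ uniformly and setting $c_l=Az_l+e_lb$,
$\bar c_l=A\bar r_l$, $\bar e=H(\mathbf c)\oplus e$ and
$\bar z_l=\bar r_l-\bar e_l\sigma_x$. To compare the two signers, put
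$r_l=z_l+e_l\sigma$ and $\bar r_l=\bar z_l+\bar e_l\sigma_x$. By
Fact~\ref{fact:lattice}(c), each of them is close to the process that draws
$r,\bar r$ uniformly and then draws $(e,\bar e)$ uniformly subject to
$e\oplus\bar e=H\big((Ar_l,A\bar r_l)_l\big)$.
\item The signer no longer uses $\sigma$. Set $b=A\sigma+g$, by
Fact~\ref{fact:lattice}(a).
\item Make $A$ keyed, with key $\sk$, by LWE.
\item Let $E'$ encode $\sk$, by Fact~\ref{fact:lattice}(a) for $A'$.
\item Make $A'$ keyed, by LWE.
\end{enumerate}
Now suppose that $\mathcal C(\mathbf K,x)=0$ and that $x$ has a valid signature.
We have $b=A\sigma+g$ and $b_x=A\sigma_x+g$. By Fact~\ref{fact:lattice}(b),
$c_l$ decrypts to $e_l$ and $\bar c_l$ decrypts to $\bar e_l$. Validity then
gives $f_l(\sk)=H(\mathbf c)_l$ for all $l$. Multiplying the definition of $H$ by
$G'$, we get
\[
G'H(\mathbf c)=g'+A'\sigma'+\sum_lf_l(\sk)\,G'_l=g'+A'\sigma'+G'H(\mathbf c)
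\]
for some $\sigma'$ with $\|\sigma'\|_\infty\le R'$. So $A'\sigma'+g'=0$. Under the
key of $A'$, the left side decrypts to $1$ and the right side to $0$, a
contradiction.
\end{proof}

\subsection{Evaluating a Circuit Privately}\label{ssec:priv}

A \emph{private circuit} $\Phi$ is a NAND circuit of size polynomial in $\lambda$.
Its input wires are divided into \emph{public inputs}, \emph{secret constants}
$\theta$ and \emph{secret coins} $\omega$, and some of its gates are
\emph{outputs}.

\begin{proposition}\label{prop:priv}
Assume LWE and iO. From $\Phi$ and $\theta$, a randomized polynomial-time setup
builds a board of size $|\Phi|\lambda^{c_0}$, where $c_0$ is an absolute constant,
and a schedule for all its registers except the public inputs. They have the
following properties.
\begin{enumerate}
\item[(a)] The schedule draws a uniform nonce $\rho\in\bits^\lambda$, which
determines $\omega$ through a key known to the setup. The output registers hold
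the outputs of $\Phi$. An output is a descendant of a public input only if it is
one in $\Phi$.
\item[(b)] Let $\mathcal E$ be a polynomial-size randomized circuit that maps
$\omega$ to public inputs and some side information. Run the setup once. Then,
polynomially many times, draw $\rho$, apply $\mathcal E$ to $\omega$, run the
schedule, and record the side information and all the variables. The record is
indistinguishable from one in which each $\omega$ is uniform and the variables
are $\Psi_0(\text{public inputs},\text{outputs})$. Here $\Psi_0$ is a randomized
circuit that is generated once, efficiently, from $\Phi$ alone.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Construction.}
Each wire $j$ of $\Phi$ has a name $\nu_j$. The name is $\bot$ for public inputs
and outputs, $(0,0^\lambda,j)$ for secret constants, and $(1,\rho,j)$ for all
other wires. Draw a PRF key $K$, and let $\pad(\bot)=0$ and $\pad(\nu)=F_K(\nu)$
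otherwise. The board stores the \emph{masked value} $X_j$ of each wire, which is
its value plus $\pad(\nu_j)$ modulo $2$. The masked values of the secret
constants are fixed in the board. Those of the secret coins are $0$, which
defines $\omega_j=F_K(1,\rho,j)$.

A message has the form $x=(\nu_1,\nu_2,\nu_3,X_1,X_2,t,t')$, where
$(t,t')\in\bits^\lambda\times\bits$ is a \emph{tag}. Define
\[
\Gamma_K(x)=\mathrm{NAND}\big(X_1\oplus\pad(\nu_1),\,X_2\oplus\pad(\nu_2)\big)
\oplus\pad(\nu_3).
\]
We use the signatures of Section~\ref{ssec:sig} with $\mathbf K=(K,K')$, where
\[
\mathcal C(\mathbf K,x)=1\quad\Longleftrightarrow\quad
t'\oplus F_{K'}(t)=\Gamma_K(x).
\]
The second PRF key $K'$ appears only in the analysis. Draw a normal key $\vk$.
The program $\Pi$ takes a message and a signature, and returns $\Gamma_K(x)$ if the
signature is valid and $0$ otherwise. The program $\Pi'$ is the same, except that
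it returns $t'\oplus F_{K'}(t)$ in place of $\Gamma_K(x)$. We pad the two to the
same size and compute $\Obf(\Pi)$ once.

For each gate of $\Phi$, the schedule forms the message from the names of its
three wires, its two masked inputs and a uniform tag. It signs the message,
evaluates a copy of $\Obf(\Pi)$, and copies the result to the masked output.
Messages have length $O(\lambda)$, so each gate costs a fixed polynomial in
$\lambda$. Normal signatures are always valid, and (a) follows.

\emph{Simulation.}
The masked values do not depend on $\vk$, the tags or the signatures. We may
therefore generate all the messages of the experiment first. The recorded
variables are efficient functions of the nonces, the masked values, the
messages, $\vk$, the signatures and the obfuscated program. Consider the
following changes.
\begin{enumerate}
\item In every message set $t'=F_{K'}(t)\oplus\Gamma_K(x)$. The strings $t$ are
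distinct except with negligible probability, and $K'$ is used nowhere else, so
this is indistinguishable. Now every message satisfies $\mathcal C$.
\item Pass to a constrained key and its signatures, by Lemma~\ref{lem:sig}.
\item Under a constrained key, $\Pi$ and $\Pi'$ compute the same function. Replace
$\Obf(\Pi)$ by $\Obf(\Pi')$, by iO.
\item Return to a normal key and normal signatures, by Lemma~\ref{lem:sig}.
\item The key $K$ is now used only to compute pads. Replace $F_K$ by a random
function.
\end{enumerate}
The nonces are distinct except with negligible probability. In that case the
coins $\omega$, the masked constants and the masked values of the internal gates
are all uniform and independent.

This describes $\Psi_0$. We draw once a normal key with its $\sigma$, a key $K'$,
the program $\Obf(\Pi')$ and uniform masked constants. Given public inputs and
outputs, $\Psi_0$ draws $\rho$, the internal masked values and the strings $t$
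uniformly. It sets each $t'$ to $F_{K'}(t)$ plus the masked output of the gate,
signs every message, and evaluates the gates of the board.
\end{proof}

\section{Testing Closeness of Unknown Structure Bayes Nets}\label{sec:main}

We construct the networks in Section~\ref{ssec:construct}, prove
Theorem~\ref{thm:red} in Section~\ref{ssec:sim}, and deduce the lower bounds in
Section~\ref{ssec:lb}.

\subsection{The Hard Instances}\label{ssec:construct}

Fix a key $w$. Cut the $\ell$ coordinates into $s$ chunks of length at most
$\lceil\ell/s\rceil$, and write $a_{i,j}$ and $w_{i,j}$ for the $j$-th chunks of
$a_i$ and $w_i$. Below, $h\in\bits$ is a side, $i\in[k]$, $j\in[s]$, and $\beta$
ranges over all the possible values of the $j$-th chunk. An index $(i,j,\beta)$ is
\emph{true} if $\beta=w_{i,j}$, and is a \emph{decoy} otherwise.

\paragraph{The Outer Board}
There are shared registers $a\in(\F_2^\ell)^k$ and $\tau\in\bits^k$. Side $h$ has a
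seed $\zeta^h\in\bits^\kappa$, one-bit registers $\psi^h_{i,j}$,
$v^h_{i,j,\beta}$ and $u^h_i$, and gates that compute
\[
\eta^h_{i,j,\beta}=\langle a_{i,j},\beta\rangle\oplus\mathbf 1[j=1\text{ and }h=0].
\]
Thus $\bigoplus_j\eta^h_{i,j,w_{i,j}}=\mathbf 1[y_i=h]$. The intended relations
among the registers are
\begin{equation}\label{eq:rel}
v^h_{i,j,\beta}=\psi^h_{i,j}\oplus\eta^h_{i,j,\beta}\,\tau_i,
\qquad u_i^h=\bigoplus_j\psi^h_{i,j}.
\end{equation}
The board has circuits for these right-hand sides. It also has a circuit for
$v^h_{i,j,\beta}\oplus\eta^h_{i,j,\beta}\tau_i$ at every index, true or not.

Draw a keyed matrix $A$ with key $\sk$, using parameters for depth $0$. It is
independent of the matrices inside Proposition~\ref{prop:priv}. To each
$v^h_{i,j,\beta}$ attach a copy of Lemma~\ref{lem:com}, with commitment
$c^h_{i,j,\beta}$ and with
\[
b=A\sigma+\mathbf 1[\beta=w_{i,j}]\,g
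\]
for a fresh uniform $\sigma\in\bits^M$. The decoys then admit the early schedule.
By Fact~\ref{fact:lattice}(b), a true commitment decrypts to its bit and a decoy
decrypts to $0$. Hence
\begin{equation}\label{eq:hat}
\hat\tau^h_i:=u_i^h\oplus\bigoplus_{j,\beta}\Dec_\sk(c^h_{i,j,\beta})
=u_i^h\oplus\bigoplus_jv^h_{i,j,w_{i,j}}.
\end{equation}
Whenever \eqref{eq:rel} holds, this equals $\mathbf 1[y_i=h]\,\tau_i$. The outer
board depends on $w$ only through the vectors $b$.

\paragraph{The Private Circuit}
The secret constants of $\Phi$ are $w$ and $\sk$. From its secret coins, $\Phi$
draws independently
\[
a^0\sim D_w^0,\quad a^1\sim D_w^1,\quad a^*\sim U,\quad
\pi,\tau^*\in\bits^k,\quad\xi^0,\xi^1,\xi^0_*,\xi^1_*\in\bits^\kappa,
\]
where the bit strings are uniform. To draw $a^h$, it writes down a vector with $t$
entries equal to $h$ and sorts it by random $\lambda$-bit labels to get $y$. It
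then takes each $a_i$ uniform, and flips the first coordinate in the support of
$w_i$ if $\langle a_i,w_i\rangle\ne y_i$. The result always lies in the support of
$D_w^h$, and its law is close to $D_w^h$.

For $a^h$, let $I=\{i:y_i=h\}$ be the minority set and let $\bar I$ be its
complement. Then $|\bar I|\ge|I|+\kappa$. Given a seed $\zeta$ and bits $\tau_I$,
define $\Pack^h(\zeta,\tau_I)\in\bits^k$ to be equal to $\tau_I$ on $I$ and to
\[
(\zeta,\tau_I,0,\dots,0)\oplus\pi_{\bar I}
\]
on $\bar I$. Given $\pi$ and $I$, the part on $\bar I$ determines $\zeta$ and
$\tau_I$.

The public inputs of side $h$ are $\zeta^h$, the bits $u_i^h$ and the commitments
$c^h_{i,j,\beta}$. From them $\Phi$ computes $\hat\tau^h$. Side $h$ outputs values
for $a$, $\tau$ and $\zeta^{1-h}$, according to the first case that applies.
\begin{description}
\item[Idle.] If $\zeta^h=\xi^h_*$, it outputs $a^*$, $\tau^*$ and $\xi_*^{1-h}$.
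\item[Follow.] If $\zeta^h=\xi^h$, let $I$ be the minority set of $a^{1-h}$. It
reads $(\zeta,\tau_I)$ from the start of $\hat\tau^h_{\bar I}\oplus\pi_{\bar I}$,
and outputs $a^{1-h}$, $\Pack^{1-h}(\zeta,\tau_I)$ and $\zeta$.
\item[Lead.] Otherwise, let $I$ be the minority set of $a^h$. It outputs $a^h$,
$\Pack^h(\zeta^h,\hat\tau^h_I)$ and $\xi^{1-h}$.
\end{description}
The outputs of a side are wired to no public input of the other side, and its
first output is wired to no public input except $\zeta^h$. Shuffling, gathering
the bits in $I$ or $\bar I$, and scattering them back are all done by sorting
networks with $O(k\log^2k)$ comparators~\cite{Bat}. So
$|\Phi|\le k2^{\ell/s}\lambda^{O(1)}$. We attach the board and schedule of
Proposition~\ref{prop:priv} for $\Phi$ to the outer board.

\paragraph{The Three Distributions}
The network $P_h$ is given by the schedule in Figure~\ref{fig:schedule}.

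\begin{figure}[ht]
\begin{framed}
\begin{enumerate}
\item Draw $\zeta^h$ uniformly. Copy $a$ from the first output of side $h$.
\item On side $h$, draw the bits $v$ at the true indices uniformly and commit to
them by the direct schedule. Produce the decoy commitments by the early
schedule.
\item If $\bigoplus_j\eta^h_{i,j,w_{i,j}}=0$, set
$u_i^h=\bigoplus_jv^h_{i,j,w_{i,j}}$. Otherwise draw $u_i^h$ uniformly.
\item Copy $\tau$ and $\zeta^{1-h}$ from the remaining outputs of side $h$.
\item Set $\psi^h_{i,j}=v^h_{i,j,w_{i,j}}\oplus\eta^h_{i,j,w_{i,j}}\tau_i$. Compute
the decoy bits $v$ from \eqref{eq:rel}, and finish their early schedules.
\item On side $1-h$, draw $\psi$ uniformly, compute $v$ and $u$ from
\eqref{eq:rel}, and commit by the direct schedule.
\end{enumerate}
\end{framed}
\caption{The schedule of $P_h$ on the outer registers.}\label{fig:schedule}
\end{figure}

To sample from $P_*$, draw $\rho$ and compute the secret coins. Set $a=a^*$,
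$\tau=\tau^*$, $\zeta^0=\xi^0_*$ and $\zeta^1=\xi^1_*$. Fill in both sides as in
Step~6, and run the schedule of Proposition~\ref{prop:priv}. We do not need $P_*$
to be a Bayes net of small in-degree.

\subsection{Proof of Theorem~\ref{thm:red}}\label{ssec:sim}

\paragraph{Size, In-Degree and Distance}
The board has $k2^{\ell/s}\lambda^{O(1)}$ variables, with an absolute constant in
the exponent. Taking $\lambda$ to be a small enough constant power of $k$ gives
$n=O(k^{1+\delta}2^{\ell/s})$.

The schedule is acyclic. Indeed, the decoy commitments read in Step~4 are not
descendants of the bits set in Step~5, and no outer register copies an output
of side $1-h$. The nodes $u_i^h$ have $2s$ parents, and every other node has at
most two.

Under $P_h$ the seed $\zeta^h$ is uniform and independent of $\rho$. So side $h$
leads with probability at least $1-2^{1-\kappa}$, whatever keys the setup drew.
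In that case the majority of $y$ is $1-h$. Therefore
$\|P_0-P_1\|_1\ge2-2^{3-\kappa}$, which proves (a).

\paragraph{The Law of the Outer Registers}
Define the \emph{completion} of $a$ as follows. Draw $\tau$, both seeds, all the
bits $\psi$ and all the openings $z$ uniformly and independently. Compute $v$ and
$u$ from \eqref{eq:rel}, and give each commitment board its canonical assignment.
Declare the outputs of side $h$ to be $(a,\tau,\zeta^{1-h})$, for both values of
$h$.

\begin{claim}\label{cl:law}
Suppose that the secret coins of $\Phi$ are uniform. Under $P_h$, the joint law of
the outer registers and the outputs of $\Phi$ is close to that of the completion
of $a\sim D_w^h$. Under $P_*$, it is that of the completion of $a\sim U$.
\end{claim}

\begin{proof}
Under $P_*$ both sides are idle, and the claim is immediate.

Under $P_h$, force side $h$ to lead and side $1-h$ to follow. This changes the
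outcome only if $\zeta^h\in\{\xi^h,\xi^h_*\}$ or $\xi^{1-h}=\xi^{1-h}_*$, which has
probability at most $3\cdot2^{-\kappa}$. Now $a=a^h$. Let $I$ be its minority set.

We first check the relations. By Step~3 and \eqref{eq:hat}, $\hat\tau^h_i=0$ for
$i\notin I$. The leader outputs $\tau_I=\hat\tau^h_I$. Hence
$\hat\tau^h_i=\mathbf 1[y_i=h]\,\tau_i$ for every $i$, and Step~5 gives
\[
\bigoplus_j\psi^h_{i,j}
=\bigoplus_jv^h_{i,j,w_{i,j}}\oplus\mathbf 1[y_i=h]\,\tau_i=u_i^h.
\]
The other relations in \eqref{eq:rel} hold by construction. On side $1-h$ they
give $\hat\tau^{1-h}_{\bar I}=\tau_{\bar I}$. The follower therefore reads
$(\zeta^h,\tau_I)$ and outputs $(a,\tau,\zeta^h)$, as in the completion.

Next we check the distribution. Each of the following is uniform given $a$ and
the items before it:
\begin{itemize}
\item the seeds $\zeta^h$ and $\zeta^{1-h}=\xi^{1-h}$;
\item the bits $\tau_I$, because of the coins of Step~3;
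\item the bits $\tau_{\bar I}$, because of $\pi$;
\item the bits $\psi^h$, because the true bits $v^h$ are uniform and independent
of all the items so far;
\item the bits $\psi^{1-h}$, and the openings of the direct commitments;
\item the vectors $r$ of the early commitments, which do not affect the earlier
items because $\Dec_\sk(Ar)=0$ always.
\end{itemize}
By Fact~\ref{fact:lattice}(c), the remaining openings $z=r-v\sigma$ are close to
uniform given the first five items. By Lemma~\ref{lem:com}, all the commitment
boards hold canonical assignments.
\end{proof}

\paragraph{The Simulator}
Consider polynomially many samples from $P_0,P_1,P_*$. In each of them, the outer
registers are an efficient randomized function of the secret coins. We can
therefore apply Proposition~\ref{prop:priv}(b), with the outer registers as side
information. To cover the three distributions with one circuit $\mathcal E$, let
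it pick one of them at random and report its choice.

After this change the secret coins are uniform, and the private board is
produced by $\Psi_0$ from the public inputs and outputs. By Claim~\ref{cl:law}, we
may then replace the outer registers and the outputs by the completion of a
sample from $D_w^0$, $D_w^1$ or $U$, respectively.

The completion uses $A$ and the vectors $b$, but it does not use $\sk$ or any
$\sigma$. So we may make $A$ uniform, by LWE, and then make every $b$ uniform, by
Fact~\ref{fact:lattice}(a). Let $\Psi$ be the circuit that has these uniform
values built in, completes $a$, applies $\Psi_0$, and evaluates the remaining
gates. It is generated without $w$, and every step above holds for each fixed
$w$. This proves (b) and (c). \qed

\begin{remark}\label{rem:general}
The proof used two properties of $D_w^h$. At most $(k-\kappa)/2$ of the parities
equal $h$, and a circuit of size $k\cdot\poly(\lambda)$ samples the distribution
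given $w$. In Theorem~\ref{thm:all}, Conjecture~\ref{conj} can thus be replaced by
the same hardness statement for \emph{any} family with these two properties and
any distribution on keys.
\end{remark}

\subsection{Sample Complexity Lower Bounds}\label{ssec:lb}

\begin{proof}[Proof of Theorem~\ref{thm:sq}]
Apply Theorem~\ref{thm:red} with $C=1$, $s=d/2$, $\delta=\gamma/4$ and a uniform
key. Then $n=O(k^{1+2/d+\delta})$, so $m=O(k^{2-\gamma/2})$ and $m\Lambda=o(1)$.

Run a polynomial-time SQ tester as follows. For each query $f$, use fresh
samples to compute estimates $\hat p_0,\hat p_1,\hat p_*$ of its means
$p_0,p_1,p_*$ under $P_0,P_1,P_*$. Polynomially many samples make all these
estimates accurate to within $1/(100m)$, except with negligible probability.
Answer $\hat p_*$, whichever distribution the tester named. Raise an \emph{alarm}
if $|\hat p_h-\hat p_*|>\tol(\hat p_h)/2$ for some $h\in\bits$. We will use that
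$\tol$ is $\frac12$-Lipschitz and at least $1/m$.

First let the samples come from $\Psi(D_w^0),\Psi(D_w^1),\Psi(U)$ instead. The
queries are then independent of $w$. Apply Corollary~\ref{cor:sq} to the function
$a\mapsto\E f(\Psi(a))$. Except with negligible probability, for every query the
number $x=|p_h-p_*|$ satisfies
\[
x^2\le2\Lambda\,p_*(1-p_*)\le2\Lambda\big(p_h(1-p_h)+x\big).
\]
Hence $x\le\sqrt{2\Lambda p_h(1-p_h)}+2\Lambda=o(\tol(p_h))$, and there is no
alarm.

The whole experiment is efficient. By Theorem~\ref{thm:red}(c), an alarm also has
negligible probability with the real samples. If there is no alarm and the
estimates are accurate, then $|\hat p_*-p_h|\le\tol(p_h)$ for both $h$. In other
words, every answer is legal for both $P_0$ and $P_1$.

For each of the inputs $(P_0,P_0)$ and $(P_0,P_1)$, consider the oracle that
answers $\hat p_*$ when this is legal and gives the true mean otherwise. The two
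runs of the tester coincide except with negligible probability. But it must
accept the first input and reject the second, each with probability $2/3$. This
is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
Take $C$ from Conjecture~\ref{conj}, and apply Theorem~\ref{thm:red} with
$s=\lceil8C/\gamma\rceil$ and $\delta=\gamma/8$. Let $d=2s$. Then
$n=O(k^{1+\gamma/4})$, so $n^{2-\gamma}\le k^{2-\gamma/2}$ for large $k$.

Suppose that a polynomial-time tester uses $n^{2-\gamma}$ samples. For every key,
it distinguishes $(P_0,P_0)$ from $(P_0,P_1)$ with advantage $1/3$. Given an
instance of Conjecture~\ref{conj}, generate $\Psi$, apply it to every sample, and
run the tester. By Theorem~\ref{thm:red}(c), this has advantage $1/3-o(1)$, which
contradicts the conjecture.
\end{proof}

\appendix

\section{A Matching Statistical Query Tester}\label{app:sq}

For completeness, we check that the entropy comparison of~\cite{CY,CPSY} works
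with statistical queries. Fix $d$, and let $P,Q\in\BN_{n,d}$. Suppose that their
marginals on every set of at most $d+1$ variables are within total variation
distance $\delta\le1/4$.

For a graph $S$ of in-degree at most $d$, let
$h_P(S)=\sum_iH_P(X_i\mid X_{\mathrm{Par}(i)})$, where $H$ denotes entropy. Let
$P_S$ be the net on $S$ that has the conditional probabilities of $P$. Then
$h_P(S)-H(P)=D_{\mathrm{KL}}(P\|P_S)\ge0$. By continuity of entropy,
$|h_P(S)-h_Q(S)|\le\vartheta$ for every $S$, where
$\vartheta=O(n\delta\log(1/\delta))$. If $S$ is the graph of $Q$ and $S'$ is that
of $P$, then
\[
h_P(S)\le H(Q)+\vartheta\le h_Q(S')+\vartheta\le H(P)+2\vartheta.
\]
Pinsker's inequality gives $\dtv(P,P_S)\le\sqrt\vartheta$.

Let $p_i(x)$ and $q_i(x)$ be the factors of $P_S$ and $Q$, and put
$\varphi=\min\{1,\sum_i(1-q_i/p_i)_+\}$. Then
\[
\dtv(P_S,Q)\le\E_{P_S}\varphi\le\E_P\varphi+\sqrt\vartheta
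\le2n\delta+\sqrt\vartheta.
\]
So $\|P-Q\|_1\ge1$ forces two marginals to differ by $\Omega(1/(n\log n))$. A
tester detects this by querying all $O(n^{d+1})$ cells of these marginals, with
parameter $m=O(n^2\log^2n)$.

\end{document}
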